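# Error Exponents of the Pure-Loss Channel without an Energy Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pure-loss channel models an optical link that loses every photon with probability $\gamma$. A code uses $n$ modes of the channel, at arbitrary energy, to establish a maximally entangled state of dimension $e^{nR}$. The best fidelity tends to $1$ when $R$ is below the capacity $Q=\max\{0,\ln\frac{1-\gamma}{\gamma}\}$, and it was recently shown to tend to $0$ when $R$ is above it. We study the speed of both convergences. Our first result is an exponential strong converse: at rate $Q+\Delta$, the fidelity is at most $\exp(-n\min\{\Delta,\Delta^2\}/4\pi)$. Our second result is that, below capacity, the optimal infidelity is $\exp(-\Theta(n(e^{Q-R}-1)))$ as $n\to\infty$, with absolute constants. In particular, unlimited energy does not give superexponential reliability. Both converse bounds come from an idea used in the analysis of discounted-sum games: a discounted sum with bounded coefficients and a large first coefficient cannot be too small on an interval of discount factors.

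## 1 Introduction

*The pure-loss channel.* The pure-loss channel is the standard model of photon loss in fibres and cavities. Each input mode meets the vacuum on a beam splitter. The receiver obtains a fraction $1-\gamma$ of the light, and the environment obtains the rest. A code of rate $R$ uses $n$ modes to share a maximally entangled state of dimension $e^{nR}$, and it is judged by its fidelity. We place no bound on its energy.

*Capacity and exponents.* The quantum capacity $Q$ was determined by Wolf, Pérez-García and Giedke [3]. Wilde [4] recently proved the strong converse, namely that the fidelity tends to zero at every rate above $Q$. Two finer quantities describe the performance of long codes. The *strong converse exponent* is the rate of decay of the fidelity above capacity. The *error exponent*, or reliability function, is the rate of decay of the infidelity below capacity.

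*Open problem.* To the best of our knowledge, the basic question about each exponent is open:

- Is the strong converse exponent positive at every rate above $Q$?
- Is the error exponent finite, and if so, how large is it?

The difficulty is that the input space has no finite effective dimension. Moreover, the noise enters through a pure state, so the classical comparison with a noisier channel has infinite cost in relative entropy.

*Motivation.* Gottesman–Kitaev–Preskill (GKP) codes [7] perform remarkably well under loss, and they keep improving as their energy grows [8, 9]. A bound on the error exponent tells us how much any other multimode code could gain over them.

*Our results.* We answer both questions. The strong converse exponent is positive above $Q$. We determine its behaviour near $Q$ to first order for $\gamma>1/2$, up to a constant factor for $\gamma=1/2$, and up to a logarithmic factor for $\gamma<1/2$. The error exponent is $\Theta(e^{Q-R}-1)$ for all $\gamma<1/2$ and $0\le R<Q$, and GKP codes attain this order.

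*Technical contributions.* Asadi, Chatterjee, Saona and Svoboda [1] analyse strategy iteration by encoding the comparison of two plays as a polynomial in the discount factor with bounded integer coefficients. Following Borwein, Erdélyi and Kós [2], they show that such a polynomial cannot be too flat near $1$. In their bound on the order of the root at $1$, integrality serves only to make the first nonzero coefficient large. We carry this idea over to quantum codes, where the coefficients are indexed by the number of photons in the unused port of the beam splitter.

- Above capacity, the first coefficient is at least the fidelity, and an exchange argument makes the discounted sum exponentially small.
- Below capacity, no-cloning makes the first coefficient large. The discount factor is the Boltzmann factor of a thermal state, and the discounted sum is bounded by the leakage to the environment.

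*Related works.*

- *Converse bounds.* Morgan and Winter [6] used exchange symmetry to prove a "pretty strong" converse for degradable channels. Our Lemma 5.3 belongs to this line of argument. Polynomial filters give exponential strong converses for the classical capacity under a photon-number constraint [12]. Related polynomial methods have also been applied to finite-dimensional quantum capacities.
- *Codes for photon loss.* Zheng et al. [9] bound a perturbative version of the GKP infidelity by a lattice sum, and use it to achieve capacity. Our Lemma 5.7 is a non-perturbative form of their bound. The limits on general codes in [10, 11] concern the distance rather than the fidelity under loss.
- *Discounted sums.* Lower bounds near $1$ for power series with bounded coefficients go back to [2]. They also underlie the sharp results on lossy population recovery [13].

## 2 Preliminaries

**Modes.** We write $\mathcal H$ for the Fock space of $n$ modes, $\hat a=(\hat a_1,\dots,\hat a_n)$ for the annihilation operators, and $N$ for the total photon number. The projector $P_k$ onto $N=k$ has rank $\binom{n+k-1}{k}$. For $\alpha\in\mathbb C^n$, let
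$$D(\alpha)=\exp(\alpha\cdot\hat a^\dagger-\bar\alpha\cdot\hat a),\qquad |\alpha\rangle=\exp(\alpha\cdot\hat a^\dagger)|0\rangle .$$
The unnormalized vectors $|\alpha\rangle$ are linearly independent, span a dense subspace, and satisfy $\langle\alpha|\beta\rangle=e^{\bar\alpha\cdot\beta}$. A trace-class operator $X$ is determined by its characteristic function $\chi_X(\alpha)=\operatorname{tr}XD(\alpha)$.

**Thermal states.** For $\lambda\in[0,1)$, the thermal state is $\tau_\lambda=(1-\lambda)^n\sum_k\lambda^kP_k$. It has $\nu=\lambda/(1-\lambda)$ photons per mode on average. The characteristic function of the two-mode squeezed vacuum gives
$$\operatorname{tr}\big[\tau_\lambda^{1/2}D(v)\tau_\lambda^{1/2}D(\alpha)\big]=\exp\Big(-(\nu+\tfrac12)(|v|^2+|\alpha|^2)-2\sqrt{\nu(\nu+1)}\,\operatorname{Re}\bar v\cdot\alpha\Big).\tag{1}$$

**The channel.** Fix $\gamma\in(0,1)$. A beam splitter identifies the input $\mathsf A$ and the port $\mathsf C$ with the output $\mathsf B$ and the environment $\mathsf E$, each a copy of $\mathcal H$, through
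$$\hat b=\sqrt{1-\gamma}\,\hat a+\sqrt\gamma\,\hat c,\qquad \hat e=\sqrt\gamma\,\hat a-\sqrt{1-\gamma}\,\hat c .$$
The pure-loss channel is the map from $\mathsf A$ to $\mathsf B$ when $\mathsf C$ is in the vacuum. Let $\mathcal E_{\gamma,\lambda}$ be the map from $\mathsf A$ to $\mathsf E$ when $\mathsf C$ is in the state $\tau_\lambda$, and let $\mathcal E_\gamma=\mathcal E_{\gamma,0}$. It acts by
$$\chi(\alpha)\mapsto\chi(\sqrt\gamma\,\alpha)\,e^{-(1-\gamma)(\nu+1/2)|\alpha|^2}.\tag{2}$$
For $g\ge1$ and $w\ge(g-1)/2$, the map $\chi(\alpha)\mapsto\chi(\sqrt g\,\alpha)e^{-w|\alpha|^2}$ is also a channel, called an *amplifier* [14].

*Notation.* We put
$$x=\frac{1-\gamma}{\gamma},\qquad Q=\max\{0,\ln x\},\qquad \mu=\min\{x,1/x\}.$$
Then $1+\mu=1/\max\{\gamma,1-\gamma\}$ and $\gamma(1+\mu)=e^{-Q}$.

**Codes.** An $(n,K)$-code is a unit vector $\psi\in\mathsf M\otimes\mathsf A$, where $\mathsf M=\mathbb C^K$ stays with the sender. A decoder is a channel from $\mathsf B$ to $\mathsf M'=\mathbb C^K$. Its fidelity is the overlap of the final state of $\mathsf{MM'}$ with $\Phi=K^{-1/2}\sum_r|r\rangle|r\rangle$.

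Let $F_\gamma(\psi)$ be the supremum of the fidelity over decoders, and let $F^*(n,K)=\sup_\psi F_\gamma(\psi)$. By linearity, mixed inputs do not increase $F^*$. Hence upper bounds on $F^*$ apply to the entanglement fidelity of every encoder.

We recall the decoupling form of Uhlmann's theorem. Here $\rho_{\mathsf{ME}}=(\mathrm{id}\otimes\mathcal E_\gamma)(|\psi\rangle\langle\psi|)$ and $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$.

**Theorem 2.1** ([15]). *We have $F_\gamma(\psi)=\sup_\sigma F(\rho_{\mathsf{ME}},\frac IK\otimes\sigma)$, where $\sigma$ ranges over the states of $\mathsf E$.*

**Leakage.** Define $\ell_\gamma(\psi)=\|\rho_{\mathsf{ME}}-\frac IK\otimes\rho_{\mathsf E}\|_1$. The Fuchs–van de Graaf inequalities state that $1-\sqrt F\le\frac12\|\rho-\sigma\|_1\le\sqrt{1-F}$. With Theorem 2.1 and the triangle inequality, they give
$$2\big(1-\sqrt{F_\gamma(\psi)}\big)\le\ell_\gamma(\psi)\le4\sqrt{1-F_\gamma(\psi)}.\tag{3}$$

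**Exponent problem.** Let $K_n=\max\{2,\lceil e^{nR}\rceil\}$.

> **Loss-Exp.** Determine
> $$E_{\rm sc}(R)=\lim_n-\tfrac1n\ln F^*(n,K_n)\ \text{ for }R>Q,\qquad E_{\rm err}(R)=\lim_n-\tfrac1n\ln\big(1-F^*(n,K_n)\big)\ \text{ for }R<Q.$$

We do not assume that the limits exist. Every bound below holds for both the lower and the upper limit.

## 3 Overview of Results

**Previous results.** The following facts were known. Our proofs do not use them.

**Theorem 3.1.** *The following assertions hold:*

- *If $R<Q$, then $F^*(n,K_n)\to1$* [3].
- *If $R>Q$, then $F^*(n,K_n)\to0$* [4].
- *If $R>\ln(1/\gamma)$, then $E_{\rm sc}(R)>0$* [5].

The threshold $\ln(1/\gamma)$ is the capacity with two-way classical assistance. It is strictly larger than $Q$ for every $\gamma$.

**Our results.**

> **Theorem 3.2 (Main result above capacity).** *For all $n$, $\gamma$, $\Delta>0$ and $K\ge e^{n(Q+\Delta)}$,*
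> $$F^*(n,K)\le\exp\Big(-\frac{n}{4\pi}\min\{\Delta,\Delta^2\}\Big).$$
> *Moreover, for fixed $\gamma$ and $\Delta\downarrow0$:*
> 1. *if $\gamma>1/2$, then $E_{\rm sc}(Q+\Delta)=(1+o(1))\,\Delta\ln(1/\mu)/\ln(1/\Delta)$;*
> 2. *if $\gamma=1/2$, then $E_{\rm sc}(Q+\Delta)=\Theta(\Delta^2)$;*
> 3. *if $\gamma<1/2$, then $(1-o(1))\,\Delta\ln(1/\mu)/\ln(1/\Delta)\le E_{\rm sc}(Q+\Delta)\le\Delta$.*

> **Theorem 3.3 (Main result below capacity).** *Let $\gamma<1/2$ and $K\ge2$, and suppose that $y=x(2/K)^{1/n}>1$. Then*
> $$e^{-36n(y-1)-56y}\ \le\ 1-F^*(n,K)\ \le\ \inf_{0<\theta\le x}\big(2K\theta^{-n}\big)^{x/\theta}.$$
> *Consequently, for all $0\le R<Q$,*
> $$\tfrac1e\big(e^{Q-R}-1\big)\le E_{\rm err}(R)\le36\big(e^{Q-R}-1\big).$$

**Remark 3.4 (Implications).** The error exponent vanishes linearly at capacity. At rate zero it is finite, of order $(1-2\gamma)/\gamma$. Thus even a single qubit, spread over $n$ modes of unlimited energy, has infidelity at least $e^{-O(n/\gamma)}$.

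*Overview.* Section 4 proves two bounds on discounted sums. Section 5 applies them to codes and then gives the constructions.

## 4 Bounds on Discounted Sums with Bounded Coefficients

In this section, we bound the first coefficient of a discounted sum in terms of its values on an interval of discount factors.

**Previous works.** Borwein, Erdélyi and Kós [2] prove that there are absolute constants $c_1,c_2>0$ with the following property. If $f(\lambda)=\sum_ka_k\lambda^k$, $|a_k|\le1$ and $0<\eta\le1$, then $\sup_{[1-\eta,1)}|f|\ge|a_0|^{c_1/\eta}e^{-c_2/\eta}$.

**Our bounds.** We need a version for interior intervals and a version for $n$ modes, both with explicit constants. The proofs use Hadamard's three-lines and three-circles theorems, in the manner of [2].

**Theorem 4.1.** *Let $(a_k)_{k\ge0}$ be a real sequence. The following assertions hold:*

1. *(Summable coefficients.) Suppose that $\sum_k|a_k|\le1$, and let $f(\lambda)=\sum_ka_k\lambda^k$. Let $0<\eta\le\mu\le1$. If $|f|\le\delta\le1$ on $[\mu-\eta,\mu]$, then*
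$$|a_0|\le\delta^{\omega},\qquad\text{where }\ \omega=\max\Big\{\frac{\eta}{\pi\mu},\ \frac{\ln(1/\mu)}{\ln(4/\eta)}\Big\}.$$
2. *(Bounded coefficients.) Suppose that $|a_k|\le1$ for all $k$, and let $f(\lambda)=(1-\lambda)^n\sum_k\binom{n+k-1}{k}a_k\lambda^k$. Let $y>1$. If $|f|\le\delta$ on $[1-1/y,1)$, then*
$$\delta\ge|a_0|^{13y}e^{-18n(y-1)}.$$

Both parts use the following lemma.

**Lemma 4.2.**

*(a) Let $g$ be continuous on $\operatorname{Re}z\ge0$, holomorphic inside, and bounded by $H$. If $|g|\le\delta$ on $[q,\infty)$ and $0<p\le q$, then $|g(p)|\le\delta^\omega H^{1-\omega}$ with $\omega=\frac2\pi\arcsin\frac pq$.*

*(b) Let $f$ be continuous on $|\lambda|\le r$, holomorphic inside, and bounded by $H$. If $|f|\le\delta$ on $[\lambda_1,r]$ and $0\le\lambda_1<r$, then $|f(0)|\le\delta^\omega H^{1-\omega}$ with $\omega=\frac2\pi\arcsin\frac{r-\lambda_1}{r+\lambda_1}$.*

*Proof.* The map $w\mapsto q\sin w$ sends the strip $0\le\operatorname{Re}w\le\pi/2$ into $\operatorname{Re}z\ge0$. It sends the line $\operatorname{Re}w=\pi/2$ into $[q,\infty)$. The three-lines theorem for $g(q\sin w)$ at $w=\arcsin(p/q)$ gives (a).

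For (b), apply (a) to $g(z)=f\big(r\frac{z-1}{z+1}\big)$ with $p=1$ and $q=\frac{r+\lambda_1}{r-\lambda_1}$. ∎

### 4.1 Summable coefficients

*Proof of Theorem 4.1-(1).* The function $f$ is bounded by $1$ on the closed unit disc. Lemma 4.2(b) with $r=\mu$ and $\lambda_1=\mu-\eta$ gives the exponent
$$\frac2\pi\arcsin\frac{\eta}{2\mu-\eta}\ge\frac\eta{\pi\mu}.$$

For the second exponent, put $\rho=\eta/2$ and $m=\mu-\rho$, so that $\rho\le m<1$. Define $g(w)=f\big(\frac{m-w}{1-mw}\big)$. Then $|g|\le1$ on the unit disc and $g(m)=a_0$. For real $w$ with $|w|\le\rho$, we have
$$\Big|\frac{m-w}{1-mw}-m\Big|=\frac{|w|(1-m^2)}{1-mw}\le\rho .$$
Hence $|g|\le\delta$ on $[-\rho,\rho]$.

Now define
$$G(\zeta)=g\Big(\frac\rho2\big(\zeta+\zeta^{-1}\big)\Big),\qquad S=\frac{1+\sqrt{1-\rho^2}}{\rho},\qquad s=\frac{m+\sqrt{m^2-\rho^2}}{\rho}.$$
We have $|G|\le1$ on the annulus $1\le|\zeta|\le S$, and $|G|\le\delta$ on $|\zeta|=1$. Also $G(s)=a_0$. The three-circles theorem gives $|a_0|\le\delta^{\ln(S/s)/\ln S}$. Since $s\le mS\le\mu S$ and $S\le4/\eta$, the result follows. ∎

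### 4.2 Bounded coefficients

*Proof of Theorem 4.1-(2).* For complex $|\lambda|<1$, we have
$$|f(\lambda)|\le\Big(\frac{|1-\lambda|}{1-|\lambda|}\Big)^n.\tag{4}$$
Put $\nu=y-1$ and $\lambda_1=1-1/y=\nu/(1+\nu)$. We distinguish two cases.

*Case $\nu\le1/4$.* Take $r=3\lambda_1\le3/5$. On $|\lambda|\le r$, the base in (4) is at most
$$\frac{1+r}{1-r}=\frac{1+4\nu}{1-2\nu}\le e^{6\nu}.$$
The last step holds because the logarithmic derivative of the fraction is $6/(1+2\nu-8\nu^2)\le6$ on $[0,1/4]$. Lemma 4.2(b) applies with $H=e^{6n\nu}$ and $\omega=1/3$. It gives $\delta\ge|a_0|^3e^{-12n\nu}$.

*Case $\nu>1/4$.* For $\operatorname{Re}z\ge0$, put $\lambda(z)=\frac{2z-1}{2z+3}$. Then
$$\frac{|1-\lambda(z)|}{1-|\lambda(z)|}=\frac{4\,(|2z+3|+|2z-1|)}{16\operatorname{Re}z+8}\le|2z+3| .$$
Thus $g(z)=f(\lambda(z))/(2z+3)^n$ is bounded by $1$. Moreover, $g(1/2)=a_04^{-n}$, and $|g|\le\delta$ on $[2\nu+\frac12,\infty)$. Lemma 4.2(a) applies with
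$$\omega=\frac2\pi\arcsin\frac1{4\nu+1}\ge\frac1{4\pi\nu}.$$
It gives $\delta\ge(|a_0|4^{-n})^{4\pi\nu}$.

Since $|a_0|\le1$, $4\pi<13$ and $4\pi\ln4<18$, both cases imply the claim. ∎

## 5 Analysis of the Pure-Loss Channel

We first associate a discounted sum with every decoder, which gives the converse above capacity (Section 5.1). We then associate a second discounted sum with every code, which gives the converse below capacity (Section 5.2). Finally, we present the constructions (Section 5.3).

### 5.1 Rates above capacity

We write $\mathrm{SWAP}$ for the operator that exchanges two copies of a Hilbert space. We write $N_{\mathsf C}$ for the photon number of the port, viewed as an operator on $\mathsf B\otimes\mathsf E$.

**Lemma 5.1.** *Let $G:\mathsf E\to\mathsf J$ be bounded, and let $\xi,\xi'\in\mathsf J\otimes\mathsf E$. Then*
$$\big|\langle\xi'|(G\otimes I)\,\mathrm{SWAP}\,(G^\dagger\otimes I)|\xi\rangle\big|\le\|(I\otimes G)\xi'\|\,\|(I\otimes G)\xi\| .$$

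*Proof.* We have the operator identity
$$(G\otimes I)\,\mathrm{SWAP}\,(G^\dagger\otimes I)=(I\otimes G^\dagger)\,\mathrm{SWAP}\,(I\otimes G),$$
because both sides map $\xi_1\otimes\xi_2$ to $G\xi_2\otimes G^\dagger\xi_1$. The Cauchy–Schwarz inequality completes the proof. ∎

**Lemma 5.2.** *For every $\lambda\in[0,\mu]$, there is a countable family of bounded operators $L:\mathsf E\to\mathsf B$ such that*
$$\sum_LL^\dagger L=\big(\gamma(1+\lambda)\big)^{-n}I,\qquad(-\lambda)^{N_{\mathsf C}}=\sum_L(L\otimes I)\,\mathrm{SWAP}\,(L^\dagger\otimes I).$$
*Both sums converge weakly.*

*Proof.* Put
$$u=1-(1+\lambda)\gamma,\qquad v=1-(1+\lambda)(1-\gamma),\qquad w=(1+\lambda)\sqrt{\gamma(1-\gamma)}.$$
Since $\lambda\le\mu$, we have $u,v\in[0,1)$. We also have $w^2=(1-u)(1-v)$. As $\hat c=\sqrt\gamma\,\hat b-\sqrt{1-\gamma}\,\hat e$, the operator $(-\lambda)^{N_{\mathsf C}}$ maps $|\beta\rangle|\epsilon\rangle$ to $|u\beta+w\epsilon\rangle|w\beta+v\epsilon\rangle$.

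For multi-indices $i,j\in\mathbb N^n$, define
$$L_{ij}|\epsilon\rangle=\Big(\frac{u^{|i|}v^{|j|}}{i!\,j!}\Big)^{1/2}\epsilon^j\,(\hat b^\dagger)^i\,|w\epsilon\rangle .$$
On Fock states, the binomial series gives $\sum_iu^{|i|}\hat b^i(\hat b^\dagger)^i/i!=(1-u)^{-N-n}$. Therefore,
$$\sum_{i,j}\langle L_{ij}\epsilon'|L_{ij}\epsilon\rangle=(1-u)^{-n}\exp\Big(\Big(v+\frac{w^2}{1-u}\Big)\bar\epsilon'\cdot\epsilon\Big)=(1-u)^{-n}\langle\epsilon'|\epsilon\rangle .$$
Hence the $L_{ij}$ extend to bounded operators that satisfy the first identity.

By this identity, Lemma 5.1 and Cauchy–Schwarz, the second sum converges weakly to a bounded operator. Its matrix element between $|\beta'\rangle|\epsilon'\rangle$ and $|\beta\rangle|\epsilon\rangle$ is
$$\sum_{i,j}\langle\beta'|L_{ij}|\epsilon\rangle\,\overline{\langle\beta|L_{ij}|\epsilon'\rangle}=\exp\big(u\bar\beta'\cdot\beta+v\bar\epsilon'\cdot\epsilon+w\bar\beta'\cdot\epsilon+w\bar\epsilon'\cdot\beta\big).$$
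This equals the matrix element of $(-\lambda)^{N_{\mathsf C}}$, which proves the second identity. ∎

**Lemma 5.3.** *Consider an $(n,K)$-code and a decoder of fidelity $F>0$. There are numbers $p_k\ge0$ with $\sum_kp_k\le1$ and $p_0\ge F$ such that*
$$\Big|\sum_k(-1)^kp_k\lambda^k\Big|\le\frac{(\gamma(1+\lambda))^{-n}}{K}\qquad\text{for all }\lambda\in[0,\mu].$$

*Proof.* Dilate the decoder to an isometry $W:\mathsf B\to\mathsf M'\otimes\mathsf J$. Put $W_r=(\langle r|\otimes I)W$, so that $\sum_rW_r^\dagger W_r=I$. The operator
$$T=K^{-1/2}\sum_r\langle r|_{\mathsf M}\otimes W_r$$
equals $(\langle\Phi|\otimes I)(I\otimes W)$, so it is a contraction. Let $\Psi\in\mathsf M\otimes\mathsf B\otimes\mathsf E$ be the state after the beam splitter. Then $F=\|T\Psi\|^2$.

Define the unit vector $\xi=T\Psi/\sqrt F\in\mathsf J\otimes\mathsf E$, and put
$$\varphi=T^\dagger\xi=K^{-1/2}\sum_r|r\rangle\otimes W_r^\dagger\xi .$$
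Let $p_k$ be the squared norm of the component of $\varphi$ with $N_{\mathsf C}=k$. Then $\sum_kp_k=\|\varphi\|^2\le1$. Since $\Psi$ has $N_{\mathsf C}=0$, we get $p_0\ge|\langle\Psi|\varphi\rangle|^2=F$.

By Lemma 5.2,
$$\sum_k(-\lambda)^kp_k=\langle\varphi|(-\lambda)^{N_{\mathsf C}}|\varphi\rangle=\frac1K\sum_{r,L}\langle\xi|(W_rL\otimes I)\,\mathrm{SWAP}\,((W_rL)^\dagger\otimes I)|\xi\rangle .$$
By Lemma 5.1, the absolute value of this expression is at most
$$\frac1K\sum_{r,L}\|(I\otimes W_rL)\xi\|^2=\frac{(\gamma(1+\lambda))^{-n}}{K}.\qquad∎$$

The single discount factor $\lambda=\mu$ already gives a no-cloning bound.

**Corollary 5.4.** *We have $F^*(n,K)\le\frac12+\frac{e^{nQ}}{2K}$.*

*Proof.* At $\lambda=\mu$, the sum in Lemma 5.3 is at least $p_0-(1-p_0)\ge2F-1$, and the upper bound is $e^{nQ}/K$. ∎

**Example 5.5.** Let $\gamma=1/2$ and $K=n$, and encode $|r\rangle$ as one photon in mode $r$. The photon arrives with probability $1/2$, so the fidelity is at least $1/2$ although $e^{nQ}/K\to0$. Thus the constant $1/2$ in Corollary 5.4 cannot be lowered. To get decay we use a whole interval of discount factors.

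*Proof of the converse bounds in Theorem 3.2.* Let $0<\eta\le\min\{\Delta,\mu\}$. For $\lambda\in[\mu-\eta,\mu]$, we have
$$(\gamma(1+\lambda))^{-n}=e^{nQ}\Big(\frac{1+\mu}{1+\lambda}\Big)^n\le e^{n(Q+\eta)}.$$
By Lemma 5.3, Theorem 4.1-(1) applies to $a_k=(-1)^kp_k$ with $\delta=e^{-n(\Delta-\eta)}$. Hence
$$-\frac1n\ln F^*(n,K)\ge(\Delta-\eta)\max\Big\{\frac{\eta}{\pi\mu},\ \frac{\ln(1/\mu)}{\ln(4/\eta)}\Big\}.$$
The choice $\eta=\min\{\Delta/2,\mu\}$ gives at least $\min\{\Delta,\Delta^2\}/4\pi$. This proves the first bound and the lower bound in item 2. For small $\Delta$, the choice $\eta=\Delta/\ln(1/\Delta)$ gives the lower bounds in items 1 and 3. ∎

### 5.2 Rates below capacity

We compare $\gamma$ with a larger loss rate $\gamma_0$, at which every code leaks. The next lemma shows that heating the port at $\gamma_0$ enough leaves the environment with no more information than it has at $\gamma$.

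**Lemma 5.6.** *Let $\gamma<\gamma_0<1$ and $y=\frac{(1-\gamma)\gamma_0}{\gamma(1-\gamma_0)}$. For every $\lambda\in[1-1/y,1)$, there is a channel $\mathcal A$ such that $\mathcal E_{\gamma_0,\lambda}=\mathcal A\circ\mathcal E_\gamma$.*

*Proof.* Put $g=\gamma_0/\gamma$ and $\nu=\lambda/(1-\lambda)$. By (2), the identity holds for the map $\mathcal A:\chi(\alpha)\mapsto\chi(\sqrt g\,\alpha)e^{-w|\alpha|^2}$ with
$$w=(1-\gamma_0)\nu-\frac{g-1}{2}.$$
Since $\nu\ge y-1=(g-1)/(1-\gamma_0)$, we have $w\ge(g-1)/2$. Hence $\mathcal A$ is an amplifier. ∎

*Proof of the converse bounds in Theorem 3.3.* Fix a code $\psi$ and put $\varepsilon=1-F_\gamma(\psi)$. Define $\gamma_0\le1/2$ by
$$\frac{1-\gamma_0}{\gamma_0}=(K/2)^{1/n}.$$
Since $y>1$, we have $\gamma<\gamma_0$, and $y$ is the number in Lemma 5.6. Corollary 5.4 at loss rate $\gamma_0$ gives $F_{\gamma_0}(\psi)\le3/4$. By (3), $\ell_{\gamma_0}(\psi)\ge2-\sqrt3>1/4$.

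Let $X=|\psi\rangle\langle\psi|-\frac IK\otimes\rho_{\mathsf A}$, where $\rho_{\mathsf A}$ is the marginal of $\psi$. Then $\|X\|_1\le2$. Choose a self-adjoint operator $O$ on $\mathsf{ME}$ with $\|O\|\le1$ and
$$\operatorname{tr}\big[O\,(\mathrm{id}\otimes\mathcal E_{\gamma_0})(X)\big]=\ell_{\gamma_0}(\psi).$$
Let $\mathcal E^{(k)}$ be the channel from $\mathsf A$ to $\mathsf E$ at loss rate $\gamma_0$ when the port is in the state $P_k/\operatorname{tr}P_k$. Define
$$a_k=\tfrac12\operatorname{tr}\big[O\,(\mathrm{id}\otimes\mathcal E^{(k)})(X)\big].$$
Then $|a_k|\le1$ and $a_0\ge1/8$.

By the expansion of $\tau_\lambda$, the discounted sum in Theorem 4.1-(2) is
$$f(\lambda)=\tfrac12\operatorname{tr}\big[O\,(\mathrm{id}\otimes\mathcal E_{\gamma_0,\lambda})(X)\big].$$
Channels do not increase the trace norm of a self-adjoint operator. Hence, for $\lambda\in[1-1/y,1)$, Lemma 5.6 and (3) give
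$$|f(\lambda)|\le\tfrac12\ell_\gamma(\psi)\le2\sqrt\varepsilon .$$
Theorem 4.1-(2) now yields $2\sqrt\varepsilon\ge8^{-13y}e^{-18n(y-1)}$. Since $26\ln8+\ln4<56$, we obtain $\varepsilon\ge e^{-36n(y-1)-56y}$.

For $K=K_n$, we have $y\to e^{Q-R}$, which gives the upper bound on $E_{\rm err}(R)$. ∎

### 5.3 Constructions

We use GKP codes below capacity and erasure codes above it. For $t>0$ and a real symmetric $n\times n$ matrix $Y$, define the lattice
$$\Lambda=\Big\{\sqrt\pi\Big(t\,l+i\,\frac{Yl+j}{t}\Big):\ l\in\mathbb Z^n,\ j\in\tfrac1K\mathbb Z\times\mathbb Z^{n-1}\Big\}\subset\mathbb C^n .$$

**Lemma 5.7.** *We have $1-F^*(n,K)\le\Sigma$, where $\Sigma=\sum_{v\in\Lambda\setminus\{0\}}e^{-x|v|^2}$.*

*Proof.* We define a code, compute the state of the environment, and let the energy grow.

*The code.* Identify $\mathcal H$ with $L^2(\mathbb R^n)$ so that $D(\sqrt\pi(q+ip))$ maps $g(z)$ to $e^{2\pi ip\cdot(z-q/2)}g(z-q)$. For a Schwartz function $g$ and $r\in\mathbb Z_K$, put
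$$T_rg=t^{n/2}\sum_{k\in\mathbb Z^n,\ k_1\equiv r}e^{-\pi i\,k\cdot Yk}\,g(tk).$$
In the double sum $T_rg\,\overline{T_{r'}g'}$, write the second index as $k+l$ and apply Poisson summation in $k$. This gives
$$T_rg\ \overline{T_{r'}g'}=\frac1K\sum_{v\in\Lambda}\langle r'|U_v|r\rangle\,\langle g'|D(v)|g\rangle,\qquad U_v|r\rangle=e^{-2\pi ij_1r-\pi i\,j\cdot l}\,|r+l_1\rangle,$$
where $(l,j)$ are the coordinates of $v$. Each $U_v$ is unitary, and $U_0=I$.

Let $\tau$ be the thermal state with mean $\nu\ge1$. The operator $\tau^{1/2}$ maps $L^2$ continuously into the Schwartz space. Hence $\langle\psi|r\otimes g\rangle=T_r(\tau^{1/2}g)$ defines a vector $\psi$, not yet normalized, with
$$|\psi\rangle\langle\psi|=\frac1K\sum_{v\in\Lambda}U_v\otimes\tau^{1/2}D(v)\tau^{1/2}.$$
The sum converges in trace norm. Indeed, Hölder's inequality gives $\|\tau^{1/2}D(v)\tau^{1/2}\|_1\le\|\tau^{1/4}D(v)\tau^{1/4}\|_2$, and this has Gaussian decay in $v$ by (1).

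*The environment.* Let $\tau'$ be the thermal state with mean $\gamma\nu$, and put $\kappa^2=(\nu+1)/(\gamma\nu+1)>1$. Comparing characteristic functions with (1) and (2), we get
$$\mathcal E_\gamma\big(\tau^{1/2}D(v)\tau^{1/2}\big)=e^{-(\kappa^2-1)|v|^2/2}\ \tau'^{1/2}D(\kappa v)\tau'^{1/2}.$$
Thus the unnormalized state of $\mathsf{ME}$ is $\sigma^{1/2}(I+Z)\sigma^{1/2}$, where
$$\sigma=\frac IK\otimes\tau',\qquad Z=\sum_{v\ne0}e^{-(\kappa^2-1)|v|^2/2}\,U_v\otimes D(\kappa v).$$
The operator $Z$ is bounded. Since the state is positive and $\sigma^{1/2}$ has dense range, we have $I+Z\ge0$.

View the Hilbert–Schmidt operators $\sigma^{1/2}(I+Z)^{1/2}$ and $\sigma^{1/2}$ as purifications of this state and of $\sigma$. Uhlmann's theorem and Theorem 2.1 give
$$\sqrt{F^*(n,K)}\ \ge\ \frac{\operatorname{tr}\sigma(I+Z)^{1/2}}{\sqrt{1+\operatorname{tr}\sigma Z}}\ \ge\ \frac{1+\frac12\operatorname{tr}\sigma Z-\frac12\operatorname{tr}\sigma Z^2}{\sqrt{1+\operatorname{tr}\sigma Z}},$$
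where we use $\sqrt{1+z}\ge1+z/2-z^2/2$ for $z\ge-1$.

*The limit.* As $\nu\to\infty$, the quantity $\kappa^2-1$ increases to $x$. Also $\operatorname{tr}\tau'D(\kappa v)\to0$ for every $v\ne0$. By dominated convergence, $\operatorname{tr}\sigma Z\to0$ and $\operatorname{tr}\sigma Z^2=\operatorname{tr}\sigma Z^\dagger Z\to\Sigma$. Hence $\sqrt{F^*}\ge1-\Sigma/2$, which implies the claim. ∎

The next proof combines the Buser–Sarnak average over symplectic lattices [16] with Gallager's expurgation inequality [17].

*Proof of the achievability bounds in Theorem 3.3.* Fix $0<\theta\le x$. Choose the entries of $Y$ on and above the diagonal independently and uniformly in $[0,1]$. For $l\ne0$, the map $Y\mapsto Yl$ is a surjective homomorphism of tori, so $Yl$ is uniform modulo $\mathbb Z^n$. Therefore,
$$\mathbb E\sum_{v\in\Lambda\setminus\{0\}}e^{-\theta|v|^2}=K\theta^{-n/2}\,t^n\sum_{l\ne0}e^{-\pi\theta t^2|l|^2}+\sum_{j\ne0}e^{-\pi\theta|j|^2/t^2}.$$
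The right side tends to $K\theta^{-n}$ as $t\to0$. Hence some lattice has $\sum_{v\ne0}e^{-\theta|v|^2}\le2K\theta^{-n}$. Since $x/\theta\ge1$, Lemma 5.7 gives
$$1-F^*(n,K)\le\sum_{v\ne0}e^{-x|v|^2}\le\Big(\sum_{v\ne0}e^{-\theta|v|^2}\Big)^{x/\theta}\le\big(2K\theta^{-n}\big)^{x/\theta}.$$

For $K=K_n$, take $\theta=\min\{x,e^{R+1}\}$. We obtain $E_{\rm err}(R)\ge Q-R$ if $Q-R\le1$, and $E_{\rm err}(R)\ge e^{Q-R-1}$ otherwise. Both quantities are at least $(e^{Q-R}-1)/e$. ∎

For rates above capacity, we use that the $d$-dimensional erasure channel with erasure probability $s<1/2$ has quantum capacity $(1-2s)\ln d$ [18]. We write $\mathrm{KL}(s\|\gamma)$ for the binary relative entropy.

**Lemma 5.8.** *Let $d\ge2$ and $0<s<1/2$. If $Q<R<(1-2s)(\ln d)/d$, then $E_{\rm sc}(R)\le\mathrm{KL}(s\|\gamma)/d$.*

*Proof.* Form $m=\lfloor n/d\rfloor$ blocks of $d$ modes, and use only states with one photon per block. Each block is then a $d$-dimensional erasure channel with erasure probability $\gamma$.

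For large $n$, there is a code of dimension $K_n$ that has fidelity at least $1/2$ when the erasure probability is $s$. This fidelity is an average over erasure patterns. The patterns with $sm\pm m^{2/3}$ erasures contribute at least $1/3$ to it. Changing the erasure probability from $s$ to $\gamma$ multiplies the probability of each such pattern by $e^{-m\,\mathrm{KL}(s\|\gamma)+o(m)}$, which yields the result. ∎

*Proof of the achievability bounds in Theorem 3.2.* We treat the three cases in turn.

- *Case $\gamma>1/2$.* Take $s=1-\gamma$, so that $\mathrm{KL}(s\|\gamma)=(2\gamma-1)\ln(1/\mu)$. Let $d$ be the largest integer with $(2\gamma-1)(\ln d)/d>\Delta$. As $\Delta\to0$, we have $(2\gamma-1)/d=(1+o(1))\Delta/\ln(1/\Delta)$, and Lemma 5.8 gives the bound.
- *Case $\gamma=1/2$.* Take $d=2$ and $1-2s=3\Delta$. Since $\mathrm{KL}(s\|\frac12)\le(1-2s)^2$, Lemma 5.8 gives $E_{\rm sc}(\Delta)\le\frac92\Delta^2$.
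- *Case $\gamma<1/2$.* Embedding a code of dimension $K'$ into dimension $K$ multiplies its fidelity by $K'/K$. By Theorem 3.3, there are codes with fidelity tending to $1$ at every rate below $Q$. Hence $E_{\rm sc}(Q+\Delta)\le\Delta$. ∎

## 6 Discussion and Conclusion

We have shown that the capacity of the pure-loss channel is an exponentially sharp threshold, and we have determined the order of its error exponent at every rate. The analytic estimates that we use are classical in nature. The new step is to find, inside an arbitrary code, two discounted sums whose coefficients are bounded independently of the energy. The inequality that controls the first coefficient is then read in one direction above capacity and in the other direction below it.

Two gaps remain. First, our bounds on the error exponent differ by a constant factor of at most $36e$, and we do not determine its exact value. A natural question is whether $E_{\rm err}(R)=Q-R$ near capacity. Second, for $\gamma<1/2$, our bounds on the strong converse exponent differ by a factor of order $\ln(1/\Delta)$. This logarithm is necessary for $\gamma>1/2$, so removing it would require an argument that distinguishes the two regimes.

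## References

[1] A. Asadi, K. Chatterjee, R. Saona, J. Svoboda. Deterministic sub-exponential algorithm for discounted-sum games with unary weights. LICS 2024. arXiv:2405.02479.

[2] P. Borwein, T. Erdélyi, G. Kós. Littlewood-type problems on [0,1]. *Proc. London Math. Soc.* 79, 1999.

[3] M. M. Wolf, D. Pérez-García, G. Giedke. Quantum capacities of bosonic channels. *Phys. Rev. Lett.* 98, 2007.

[4] M. M. Wilde. Strong converse for the quantum capacity of the pure-loss bosonic channel. arXiv:2609.16608, 2026.

[5] M. M. Wilde, M. Tomamichel, M. Berta. Converse bounds for private communication over quantum channels. *IEEE Trans. Inf. Theory* 63, 2017.

[6] C. Morgan, A. Winter. "Pretty strong" converse for the quantum capacity of degradable channels. *IEEE Trans. Inf. Theory* 60, 2014.

[7] D. Gottesman, A. Kitaev, J. Preskill. Encoding a qubit in an oscillator. *Phys. Rev. A* 64, 2001.

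[8] V. V. Albert et al. Performance and structure of single-mode bosonic codes. *Phys. Rev. A* 97, 2018.

[9] G. Zheng, W. He, G. Lee, K. Noh, L. Jiang. Performance and achievable rates of the Gottesman-Kitaev-Preskill code for pure-loss and amplification channels. arXiv:2412.06715.

[10] A. G. Burchards. Continuous-variable quantum MacWilliams identities. arXiv:2502.09514.

[11] Y.-X. Zhang, J.-L. Chen. Optimal lengths of permutation-invariant quantum codes. arXiv:2612.00683, 2026.

[12] G. Adesso, L. Lami, V. Giovannetti. Classical capacity of single-mode bosonic Gaussian channels. arXiv:2610.22308, 2026.

[13] A. De, R. O'Donnell, R. Servedio. Sharp bounds for population recovery. *Theory of Computing* 16, 2020. See also Y. Polyanskiy, A. T. Suresh, Y. Wu, Sample complexity of population recovery, COLT 2017.

[14] A. S. Holevo, R. F. Werner. Evaluating capacities of bosonic Gaussian channels. *Phys. Rev. A* 63, 2001.

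[15] A. Uhlmann. The "transition probability" in the state space of a \*-algebra. *Rep. Math. Phys.* 9, 1976. See also B. Schumacher, M. Westmoreland, Approximate quantum error correction, *Quantum Inf. Process.* 1, 2002.

[16] P. Buser, P. Sarnak. On the period matrix of a Riemann surface of large genus. *Invent. Math.* 117, 1994. For its use with GKP codes, see J. Harrington, J. Preskill, Achievable rates for the Gaussian quantum channel, *Phys. Rev. A* 64, 2001.

[17] R. G. Gallager. A simple derivation of the coding theorem and some applications. *IEEE Trans. Inf. Theory* 11, 1965.

[18] C. H. Bennett, D. P. DiVincenzo, J. A. Smolin. Capacities of quantum erasure channels. *Phys. Rev. Lett.* 78, 1997. For general $d$, see M. M. Wilde, *Quantum Information Theory*, 2nd ed., Cambridge University Press, 2017.
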